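\documentclass[fleqn]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{A sharp form of Bell's second theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This article determines by how much active locality must fail in a passively local theory of the singlet state. The failure is measured by the information that the hidden variables carry about uniformly chosen detector axes. If only one axis is involved, the minimum is exactly $\log_2(2/\sqrt e)\approx0.2787$ bits, and the Kochen--Specker model is essentially the only theory that attains it. If both axes may be involved, the minimum is $\approx0.0280$ bits, and a model of Hall attains it. Both lower bounds come from Bell inequalities that assume neither locality condition nor exact anticorrelations. It follows that the one-way communication needed to simulate many singlets is exactly $\log_2(2/\sqrt e)$ bits per pair. Together with its analogue in every dimension, this proves a conjecture of Roland and Szegedy. It also fixes the asymptotic classical cost of a qubit with projective measurements at $1+\log_2(2/\sqrt e)$ bits. The article closes with the questions that remain open.

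\tableofcontents

\section{Introduction}

In 1964, Bell showed that the spin correlations of the Einstein--Podolsky--Rosen (EPR) experiment exclude local hidden variables \cite{EPR,Bell}. Two decades later, Nelson split the locality hypothesis into two parts \cite{Nelson}. Active locality requires that the axes are freely chosen and that neither axis affects the distant outcome. Passive locality requires that the outcomes are independent once the preparation is given. The central result of the review by Schulz \cite{Schulz}, which follows Nelson and Faris \cite{Faris}, is ``Bell's second theorem'': the two conditions, together with exact anticorrelations, imply the CHSH inequality \cite{CHSH}. A theory of the singlet must therefore give up one of them. The theorem does not say how large the failure has to be.

Models with a small failure are known. The qubit model of Kochen and Specker \cite{KS} gives a passively local model of the singlet \cite{GG,DLR} whose hidden variable holds $0.28$ bits about one axis and nothing about the other \cite{BG}. In 2010, Hall found a model that involves both axes \cite{Hall10}. It needs only $0.0280$ bits when the axes are uniformly distributed \cite{Hall11}. In 2020, Hall and Branciard found the exact minima for two settings per detector \cite{HB}. For the full sphere of axes, these two models supplied upper bounds only.

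The one-sided problem has also been studied as a problem of communication. In 2009, Roland and Szegedy simulated many singlets with $0.28$ bits per pair, and the analogous correlations of vectors in any dimension with $0.410$ bits \cite{RS}. They proved a lower bound of $0.13$ bits for one-way protocols and conjectured that it can be raised to match their upper bounds. In 2012, Montina simulated a qubit channel with $1.28$ bits per use \cite{Mon}. The lower bounds for this channel are $1.2088$ bits \cite{MPW} and, by numerical optimization, $1.238$ bits \cite{HMW}. The latter implies $0.238$ bits for the singlet, because one extra bit turns a simulation of the singlet into one of the channel. More recent work treats single-run costs \cite{SK}, systems of higher dimension \cite{GSV,CSB}, and relaxations of the locality conditions that are not measured by mutual information \cite{VRC,SW}. To our knowledge, the gaps below have stayed open until now. All entries are in bits, and the values in the last column are proved here in closed form.

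\begin{center}
\begin{tabular}{lccc}
\hline
 & known lower bound & known upper bound & exact value\\
\hline
singlet, one-way & $0.238$ & $0.2787$ & $0.2787$\\
qubit channel & $1.238$ & $1.2787$ & $1.2787$\\
all dimensions, one-way & $0.238$ & $0.410$ & $0.4094$\\
singlet, both axes (uniform) & -- & $0.0280$ & $0.0280$\\
\hline
\end{tabular}
\end{center}

The optimal models are thus old, and our contribution is the matching lower bounds. We use the convex duality that Montina and Wolf set up for this problem \cite{MW}. They evaluated it with a linear kernel, for which they showed that spherical caps are extremal. We construct kernels that make the duality tight and prove that they are monotone. A rearrangement theorem of Baernstein and Taylor \cite{BT} then reduces all response functions to hemispheres. Monotonicity matters here, because for a kernel concentrated at a single angle hemispheres need not be optimal \cite{KP,CGKP}.

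Section 2 gives the definitions and proves the sharp form of Bell's second theorem for one axis. Section 3 identifies the theories that attain the bound. Section 4 lets both axes be involved and relates the result to the Free Will theorem. Section 5 derives the communication costs, and section 6 lists what is left open.

\section{A quantitative version of Nelson's analysis}

\subsection{The setup of the EPR experiment}

Let $S$ be the unit sphere in $\mathbb R^n$, with $n\ge2$. Spin measurements correspond to $n=3$. Integrals over $S$ use the uniform probability measure. We fix a pole $e\in S$ and write
\[
\langle g(t)\rangle=\int g(x\cdot e)\,dx,\qquad m=\langle|t|\rangle=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)} .
\]
For $n=3$, the variable $t$ is uniform on $[-1,1]$ and $m=1/2$. By symmetry,
\begin{equation}
\int x\,\sgn(x\cdot y)\,dx=m\,y\qquad(y\in S).\label{eq:mean}
\end{equation}
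Expectation values are denoted by $\EX$. Logarithms are natural, and an amount of information is converted to bits by dividing by $\log2$.

\begin{defn}\label{def:theory}
A \emph{theory} is a probability space that carries two independent, uniformly distributed axes $\mu,\nu\in S$, two outcomes $\sigma_1,\sigma_2\in\{\pm1\}$, and a variable $\lambda$ in a standard Borel space, such that
\[
\EX[\sigma_1|\mu,\nu,\lambda]=A(\mu,\lambda),\qquad\EX[\sigma_2|\mu,\nu,\lambda]=B(\nu,\lambda)
\]
for measurable functions $A,B$ with values in $[-1,1]$. Its correlation coefficient is $\E(\mu,\nu)=\EX[\sigma_1\sigma_2|\mu,\nu]$. It \emph{reproduces the singlet} if $\E(\mu,\nu)=-\mu\cdot\nu$ almost everywhere.
\end{defn}

The variable $\lambda$ records the preparation stage together with any influence that passes between the stations. The condition on the means excludes no model, since $\lambda$ may contain both axes. Our lower bounds make no assumption on the marginals of the outcomes. The models that attain them have unbiased outcomes, so they give the full quantum probabilities.

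\subsection{Violations of active locality}

\begin{defn}
The \emph{leak} of a theory is the mutual information $J=I(\mu,\nu;\lambda)$. A theory is \emph{one-sided} if $\nu$ is independent of $(\mu,\lambda)$. In that case $J=I(\mu;\lambda)$.
\end{defn}

In an actively local theory one can take $\lambda$ to be the preparation alone, and then $J=0$. A positive leak may describe a signal between the stations, a restriction of free choice, or both. This measure is the one proposed by Barrett and Gisin \cite{BG}.

\subsection{Violations of passive locality}

\begin{defn}
A theory is \emph{passively local} if $\sigma_1$ and $\sigma_2$ are independent given $(\mu,\nu,\lambda)$. For an arbitrary theory, the \emph{passive defect} is the mean conditional covariance
\[
\Delta(\mu,\nu)=\EX\left[\sigma_1\sigma_2-A(\mu,\lambda)B(\nu,\lambda)\,\middle|\,\mu,\nu\right].
\]
\end{defn}

Passive locality implies $\Delta=0$. It coincides with Nelson's condition when $\lambda$ consists of the preparation and of signals that are functions of the preparation and the axes. In this language, the conclusion of Bell's second theorem is that a passively local theory of the singlet cannot have $J=0$.

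\subsection{Bell's second theorem (sharp form)}

For $\delta>0$ put $r=(1+\delta^2)^{-1/2}$, and define for $|c|\le1$
\begin{equation}
K_\delta(c)=\frac{\sqrt\pi}{\Gamma(n/2)}\sum_{j\text{ odd}}\frac{\Gamma((n+j)/2)}{j\,\Gamma((j+1)/2)}(rc)^j,\qquad
Z_\delta=\frac{\left\langle|t|+\sqrt{t^2+\delta^2}\right\rangle}{\delta}.\label{eq:K}
\end{equation}
The coefficients grow polynomially in $j$, so the series converges. For $n=3$ it sums to
\[
K_\delta(c)=\artanh(rc)+\frac{rc}{1-r^2c^2}.
\]
With the digamma function $\psi$, we also define
\begin{equation}
C_n=\left\langle\frac{|t|}{m}\log\frac{|t|}{m}\right\rangle=\log\frac1m+\frac12\left(\psi(1)-\psi\left(\frac{n+1}2\right)\right).\label{eq:Cn}
\end{equation}
The second form follows by differentiating $\langle|t|^p\rangle=\Gamma(\frac{p+1}2)\Gamma(\frac n2)/(\sqrt\pi\,\Gamma(\frac{n+p}2))$ at $p=1$. In particular,
\[
C_2=\log\frac\pi e,\qquad C_3=\log2-\frac12,\qquad\lim_{n\to\infty}C_n=\frac{\log\pi-\gamma}2,
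\]
where $\gamma$ is Euler's constant.

\begin{thm}[Bell's second theorem, sharp form]\label{thm:main}
Every one-sided theory satisfies, for all $\delta>0$,
\begin{equation}
\left|\iint K_\delta(x\cdot y)\left(\E(x,y)-\Delta(x,y)\right)dx\,dy\right|\le J+\log Z_\delta.\label{eq:bell}
\end{equation}
If it is passively local and reproduces the singlet, then $J\ge C_n$. There is such a theory with $J=C_n$.
\end{thm}

For spin measurements, the hypothesis of active locality in Bell's second theorem can therefore be weakened to a one-sided leak of less than $\log_2(2/\sqrt e)$ bits, and no larger threshold is possible.

The proof needs two lemmas. For a real function $f\in L^1(S)$, let $f^\#$ be the nondecreasing function of $x\cdot e$ that has the same distribution as $f$. Baernstein and Taylor \cite[Theorem 2]{BT} proved that for real $f,g\in L^1(S)$ and a bounded nondecreasing function $k$ on $[-1,1]$,
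\begin{equation}
\iint f(x)g(y)k(x\cdot y)\,dx\,dy\le\iint f^\#(x)g^\#(y)k(x\cdot y)\,dx\,dy.\label{eq:BT}
\end{equation}
The signs of $f$, $g$ and $k$ play no role, since adding a constant to any of them changes both sides equally.

\begin{lem}\label{lem:hemi}
Let $k$ be odd, bounded and nondecreasing, and define $h_k$ by
\[
h_k(x\cdot e)=\int k(x\cdot y)\sgn(y\cdot e)\,dy.
\]
Then $t\,h_k(t)\ge0$. For real $F\in L^1(S)$ and measurable $B:S\to[-1,1]$,
\begin{equation}
\iint F(x)B(y)k(x\cdot y)\,dx\,dy\le\int F^\#(x)\,h_k(x\cdot e)\,dx.\label{eq:hemi}
\end{equation}
\end{lem}

\begin{proof}
Put $u(y)=\int F^\#(x)k(x\cdot y)\,dx$. This function is odd and depends only on $y\cdot e$. Hence $u(Ry)=-u(y)$, where $Ry=y-2(y\cdot e)e$ is the reflection in the equator. For $y\cdot e>0$, we pair $x$ with $Rx$ and obtain
\[
2u(y)=u(y)-u(Ry)=\int_{x\cdot e>0}\left(F^\#(x)-F^\#(Rx)\right)\left(k(x\cdot y)-k(x\cdot Ry)\right)dx\ge0.
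\]
Both factors are nonnegative, the second because $x\cdot y-x\cdot Ry=2(x\cdot e)(y\cdot e)$. Thus $|u(y)|=u(y)\sgn(y\cdot e)$. The choice $F(x)=\sgn(x\cdot e)$ gives the first claim. By Eq.~(\ref{eq:BT}), the left side of Eq.~(\ref{eq:hemi}) is at most
\[
\int B^\#u\,dy\le\int|u|\,dy=\int u(y)\sgn(y\cdot e)\,dy,
\]
and the last integral is the right side of Eq.~(\ref{eq:hemi}).
\end{proof}

The bound will be tight if $h_k(t)$ is close to $\sgn(t)(\log|t|+\text{const})$. The next lemma shows that monotone kernels can achieve this. For $s>0$, let
\[
k_s(c)=e^{-s^2}\sum_{j\text{ odd}}\frac{\Gamma((n+j)/2)}{\Gamma(n/2)}\frac{(2sc)^j}{j!}.
\]

\begin{lem}\label{lem:kernel}
The functions $k_s$ and $K_\delta$ are odd, bounded and increasing on $[-1,1]$, and
\begin{equation}
K_\delta=\int_0^\infty k_s\,e^{-\delta^2s^2}\frac{ds}s,\qquad h_{k_s}(t)=\erf(st),\qquad h_\delta(t):=h_{K_\delta}(t)=\arsinh\frac t\delta.\label{eq:mix}
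\end{equation}
Moreover, $Z_\delta=\langle e^{|h_\delta|}\rangle$ and $\langle|K_\delta|\rangle=h_\delta(1)$. The number $\kappa_\delta=\iint K_\delta(x\cdot y)\,x\cdot y\,dx\,dy$ satisfies
\begin{equation}
\kappa_\delta=\frac{\langle t\,h_\delta(t)\rangle}m,\qquad\lim_{\delta\to0}\left(\kappa_\delta-\log Z_\delta\right)=C_n.\label{eq:limit}
\end{equation}
\end{lem}

\begin{proof}
Both series contain only odd powers with positive coefficients, which gives the first claim. The first identity in Eq.~(\ref{eq:mix}) follows term by term from
\[
\int_0^\infty s^{j-1}e^{-(1+\delta^2)s^2}ds=\frac{r^j}2\,\Gamma\left(\frac j2\right),\qquad
\Gamma\left(\frac j2\right)\Gamma\left(\frac{j+1}2\right)=2^{1-j}\sqrt\pi\,(j-1)!\,.
\]

Let $G$ be a Gaussian vector in $\mathbb R^n$ with density $\pi^{-n/2}e^{-|z|^2}$. In polar coordinates, the direction $y$ of $sx+G$ has the density
\[
\frac{2e^{-s^2}}{\Gamma(n/2)}\int_0^\infty a^{n-1}e^{-a^2+2as\,x\cdot y}\,da
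\]
on $S$. Expanding $e^{2as\,x\cdot y}$ shows that the odd part of this density is $k_s(x\cdot y)$. The even part integrates to zero against $\sgn(y\cdot e)$. Therefore
\[
h_{k_s}(x\cdot e)=\EX\left[\sgn(s\,x\cdot e+G\cdot e)\right]=\erf(s\,x\cdot e).
\]
It follows that $h_\delta(t)=\int_0^\infty\erf(st)e^{-\delta^2s^2}ds/s$. This function vanishes at $t=0$ and has the derivative
\[
\frac2{\sqrt\pi}\int_0^\infty e^{-s^2(t^2+\delta^2)}ds=\frac1{\sqrt{t^2+\delta^2}},
\]
so it equals $\arsinh(t/\delta)$. The formula for $Z_\delta$ is now immediate. Setting $x=e$ in the definition of $h_\delta$ gives $h_\delta(1)=\langle|K_\delta|\rangle$.

By symmetry, $\int K_\delta(x\cdot y)\,x\,dx=\kappa_\delta\,y$. We take the scalar product with $e\sgn(y\cdot e)$ and integrate over $y$, which gives $\langle t\,h_\delta\rangle=m\kappa_\delta$. The terms $\log\delta$ then cancel in the difference
\[
\kappa_\delta-\log Z_\delta=\frac1m\left\langle|t|\log\left(|t|+\sqrt{t^2+\delta^2}\right)\right\rangle-\log\left\langle|t|+\sqrt{t^2+\delta^2}\right\rangle.
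\]
By dominated convergence, this tends to $\langle|t|\log(2|t|)\rangle/m-\log(2m)=C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $J<\infty$. Then $\mu$ has a conditional density $\rho_\lambda$ given $\lambda$, and
\[
J=\EX\left[H(\rho_\lambda)\right],\qquad H(\rho):=\int\rho\log\rho\,dx.
\]
Put $F_\lambda(x)=-\rho_\lambda(x)A(x,\lambda)$. Since $\nu$ is uniform and independent of $(\mu,\lambda)$,
\begin{equation}
-\iint K_\delta(x\cdot y)(\E-\Delta)\,dx\,dy=\EX\left[\iint F_\lambda(x)B(y,\lambda)K_\delta(x\cdot y)\,dx\,dy\right].\label{eq:cond}
\end{equation}
By Lemma \ref{lem:hemi}, the inner double integral is at most $\int F_\lambda^\#(x)h_\delta(x\cdot e)\,dx$.

To bound this quantity, define $\Psi(a)=\sup_{b\ge0}(ab-e^b/Z_\delta)$ for $a\ge0$. The function $\Psi$ is nondecreasing. Extending the supremum to all real $b$ gives $\Psi(a)\le a\log(Z_\delta a)-a$. We now use $\langle e^{|h_\delta|}\rangle=Z_\delta$, the equal distribution of $F_\lambda^\#$ and $F_\lambda$, and $|F_\lambda|\le\rho_\lambda$:
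\begin{equation}
\int F_\lambda^\#h_\delta\,dx\le\int\Psi(|F_\lambda^\#|)\,dx+1\le\int\Psi(\rho_\lambda)\,dx+1\le H(\rho_\lambda)+\log Z_\delta.\label{eq:young}
\end{equation}
Averaging over $\lambda$ bounds Eq.~(\ref{eq:cond}) by $J+\log Z_\delta$. The same argument applies with $-A$ in place of $A$, and this proves Eq.~(\ref{eq:bell}).

If $\Delta=0$ and $\E=-\mu\cdot\nu$, then Eq.~(\ref{eq:bell}) reads $J\ge\kappa_\delta-\log Z_\delta$. Letting $\delta\to0$ gives $J\ge C_n$.

For equality we use the model of \cite{KS,GG,DLR}. Let $(\mu,\lambda)\in S\times S$ have the density $|\mu\cdot\lambda|/m$, let $\nu$ be uniform and independent of them, and set
\begin{equation}
\sigma_1=-\sgn(\mu\cdot\lambda),\qquad\sigma_2=\sgn(\nu\cdot\lambda).\label{eq:resp}
\end{equation}
Both $\mu$ and $\lambda$ are uniform, and the theory is one-sided and passively local. By Eq.~(\ref{eq:mean}),
\[
\E(\mu,\nu)=-\frac1m\int(\mu\cdot\lambda)\sgn(\nu\cdot\lambda)\,d\lambda=-\mu\cdot\nu.
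\]
By Eq.~(\ref{eq:Cn}), its leak is $C_n$.
\end{proof}

In this model, $\lambda$ can be read as the state of the source. Passive locality then holds exactly in Nelson's sense, and only the free choice of $\mu$ fails.

\subsection{Imperfect correlations}

Eq.~(\ref{eq:bell}) also covers noise and small violations of passive locality. Suppose that a one-sided theory satisfies
\begin{equation}
|\E(\mu,\nu)-\Delta(\mu,\nu)+\mu\cdot\nu|\le\varepsilon\quad\text{almost everywhere.}\label{eq:eps}
\end{equation}
Since $\langle|K_\delta|\rangle=\arsinh(1/\delta)$, we obtain
\begin{equation}
J\ge\kappa_\delta-\log Z_\delta-\varepsilon\arsinh(1/\delta).\label{eq:robust}
\end{equation}
For spin measurements, this gives the correct leading order in $\varepsilon$.

\begin{thm}\label{thm:noise}
Let $n=3$. A one-sided theory that satisfies Eq.~(\ref{eq:eps}) with $\varepsilon>0$ has
\[
J\ge C_3-\frac\varepsilon2\left(1+\log\left(1+\frac2\varepsilon\right)\right).
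\]
For $0<\varepsilon\le1/2$, there is a passively local one-sided theory with $\E=-(1-\varepsilon)\,\mu\cdot\nu$ and
\[
J\le C_3-\frac\varepsilon2\log\frac1\varepsilon.
\]
\end{thm}

\begin{proof}
Write $L=\arsinh(1/\delta)$ and $q=\sqrt{1+\delta^2}-1=2/(e^{2L}-1)$, so that $\delta^2=q(q+2)$. Elementary integration gives
\[
\kappa_\delta=2\int_0^1t\arsinh\frac t\delta\,dt=\left(1+\frac{\delta^2}2\right)L-\frac{1+q}2,\qquad Z_\delta=\frac{e^L}2(1+Lq).
\]
Since $\log(1+Lq)\le Lq$, we get $\kappa_\delta-\log Z_\delta\ge C_3-q/2$. Now choose $\delta$ so that $q=\varepsilon$. Then $2L=\log(1+2/\varepsilon)$, and Eq.~(\ref{eq:robust}) gives the first claim.

For the second claim, put $v=1-\varepsilon$ and $\rho(t)=\max(2v|t|,2\sqrt{\varepsilon v})$. The two branches meet at $|t|=\sqrt{\varepsilon/v}\le1$, and $\langle\rho\rangle=2\varepsilon+(v-\varepsilon)=1$. Give $(\mu,\lambda)$ the density $\rho(\mu\cdot\lambda)$, and set
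\[
A=-\frac{2v\,\mu\cdot\lambda}{\rho(\mu\cdot\lambda)},\qquad\sigma_2=\sgn(\nu\cdot\lambda).
\]
Eq.~(\ref{eq:mean}) gives $\E=-v\,\mu\cdot\nu$, and
\[
J=\langle\rho\log\rho\rangle=C_3-\frac\varepsilon2\log\frac1\varepsilon+\left(1-\frac\varepsilon2\right)\log(1-\varepsilon)+\varepsilon.
\]
The last two terms have a nonpositive sum, because $\log(1-\varepsilon)\le-2\varepsilon/(2-\varepsilon)$.
\end{proof}

Finitely many axes suffice to approach $C_3$. Divide $S$ into finitely many cells of diameter at most $d$, select one axis in each cell, and use it with probability equal to the measure of the cell. Take a passively local one-sided model of the singlet for these axes, and draw $\mu$ and $\nu$ uniformly within the selected cells. This gives a theory in the sense of Definition \ref{def:theory} with the same leak and with $\varepsilon=2d$.

\section{Implications of a minimal leak}

Passive locality and exact anticorrelations force the outcomes at equal axes to be predetermined \cite{Faris,Schulz}. At the threshold of Theorem \ref{thm:main}, the response functions and the distribution of the axis are themselves fixed.

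\begin{thm}\label{thm:unique}
Let a passively local one-sided theory reproduce the singlet with $J=C_n$. Then for almost every $\lambda$ there is an $e_\lambda\in S$ such that, for almost all $x,y\in S$,
\[
\rho_\lambda(x)=\frac{|x\cdot e_\lambda|}m,\qquad A(x,\lambda)=-\sgn(x\cdot e_\lambda),\qquad B(y,\lambda)=\sgn(y\cdot e_\lambda).
\]
\end{thm}

\begin{proof}
We track the losses in the proof of Theorem \ref{thm:main}. Define
\begin{align*}
D_s(\lambda)&=\int F_\lambda^\#(x)\erf(s\,x\cdot e)\,dx-\iint F_\lambda(x)B(y,\lambda)k_s(x\cdot y)\,dx\,dy,\\
G_\delta(\lambda)&=H(\rho_\lambda)+\log Z_\delta-\int F_\lambda^\#(x)h_\delta(x\cdot e)\,dx.
\end{align*}
Both are nonnegative, by Lemma \ref{lem:hemi} and Eq.~(\ref{eq:young}). Eqs.~(\ref{eq:mix}) and (\ref{eq:cond}) give
\[
\EX\left[G_\delta+\int_0^\infty D_s\,e^{-\delta^2s^2}\frac{ds}s\right]=C_n+\log Z_\delta-\kappa_\delta=:\eta_\delta,
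\]
and $\eta_\delta\to0$ as $\delta\to0$. The integral over $s$ increases as $\delta$ decreases. Hence, for almost every $\lambda$, we have $D_s(\lambda)=0$ for almost every $s$. Furthermore, $F_\lambda$ is almost surely not a constant function. For constant $F_\lambda$ we would have $G_\delta\ge\log Z_\delta\to\infty$, which by Fatou's lemma can happen only on a null set.

Fix such a $\lambda$. As $s\to0$, we have $\erf(st)/s\to2t/\sqrt\pi$ and $k_s(c)/s\to2c/(\sqrt\pi\,m)$ uniformly. Dividing $D_s=0$ by $s$ and passing to the limit yields
\begin{equation}
m\,p=\left(\int F_\lambda(x)\,x\,dx\right)\cdot\left(\int B(y,\lambda)\,y\,dy\right),\qquad p:=\int F_\lambda^\#(x)\,x\cdot e\,dx.\label{eq:lin}
\end{equation}
Here $p>0$, because $F_\lambda^\#$ is nondecreasing in $x\cdot e$ and not constant. The first vector in Eq.~(\ref{eq:lin}) has length at most $p$, by the Hardy--Littlewood inequality $\int fg\le\int f^\#g^\#$. The second has length at most $m$. It must therefore equal $m\,e_\lambda$ for a unit vector $e_\lambda$. Thus $\int B(y,\lambda)\,y\cdot e_\lambda\,dy=\int|y\cdot e_\lambda|\,dy$, which forces $B(y,\lambda)=\sgn(y\cdot e_\lambda)$.

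With this $B$, the integral over $y$ in Eq.~(\ref{eq:cond}) equals $h_\delta(x\cdot e_\lambda)$. Let $q_{\delta,\lambda}(x)=e^{|h_\delta(x\cdot e_\lambda)|}/Z_\delta$, which is a probability density. Then
\[
\eta_\delta=\EX\left[\int\rho_\lambda\log\frac{\rho_\lambda}{q_{\delta,\lambda}}\,dx\right]+\EX\left[\int\rho_\lambda(x)\,|h_\delta(x\cdot e_\lambda)|\left(1+A(x,\lambda)\sgn(x\cdot e_\lambda)\right)dx\right].
\]
Both terms are nonnegative, so both tend to zero. Since $q_{\delta,\lambda}(x)\to|x\cdot e_\lambda|/m$ uniformly, Pinsker's inequality applied to the first term gives the formula for $\rho_\lambda$. The second term increases as $\delta$ decreases, so it vanishes identically. This gives the formula for $A$.
\end{proof}

\section{The relation to the Free Will theorem: leaks about both axes}

The Strong Free Will theorem \cite{CK} concludes from freely chosen settings that the outcomes are not functions of the past. We now find how far the free choice of both experimenters can be relaxed before the corresponding conclusion for the singlet is lost. In this section $n=3$, and the dependence of $\lambda$ on the pair of axes is arbitrary.

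For $c=\cos\theta$ and $\tau=\pm1$, put
\[
\ell(c)=1-\frac{2\theta}\pi,\qquad g(\tau,c)=\log\frac{1+\tau c}{1+\tau\ell(c)}.
\]
The function $\ell$ is the correlation of hemispheres, $\int\sgn(x\cdot z)\sgn(y\cdot z)\,dz=\ell(x\cdot y)$. The function $g$ is bounded above and has only logarithmic singularities, so it is integrable.

\begin{thm}\label{thm:two}
Every theory satisfies
\begin{equation}
J\ge\iint\sum_{\tau=\pm1}\frac{1-\tau\left(\E(x,y)-\Delta(x,y)\right)}2\,g(\tau,x\cdot y)\,dx\,dy.\label{eq:two}
\end{equation}
If it is passively local and reproduces the singlet, then
\[
J\ge J_*:=\int_0^\pi\frac{\sin^4(\theta/2)}\theta\,d\theta-\frac12.
\]
Hall's model attains this bound.
\end{thm}

The constant $J_*$ is the value of $0.0280$ bits that Hall computed for his model \cite{Hall11}. Outcomes that are functions of $\lambda$ and of the local axis are passively local. Hence any smaller leak excludes such predetermined outcomes. The proof compares the theory with a local one by relative entropy, as in the work of van Dam, Gill and Gr\"unwald \cite{DGG}.

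\begin{proof}
Let $P$ be the law of $(\mu,\nu,\lambda)$, and let $Q$ be the product of the laws of $(\mu,\nu)$ and $\lambda$. Then $J$ is the relative entropy of $P$ with respect to $Q$. Extend both measures by a sign $\tau$ with conditional mean $-A(\mu,\lambda)B(\nu,\lambda)$. This leaves the relative entropy unchanged. For $g=g(\tau,\mu\cdot\nu)$, Jensen's inequality gives
\[
J\ge\EX_P[g]-\log\EX_Q[e^g].
\]
The first term is the right side of Eq.~(\ref{eq:two}), so it remains to show that $\EX_Q[e^g]\le1$. We have
\[
e^{g(\tau,c)}=\alpha(c)+\tau\beta(c),\qquad\alpha=\frac{1-c\ell}{1-\ell^2},\qquad\beta=\frac{c-\ell}{1-\ell^2},\qquad\alpha+\beta\ell=1.
\]

The function $\beta$ is odd and extends continuously to $\beta(\pm1)=\pm1/2$. We claim that it is nondecreasing. In the variable $z=\ell(c)$ we have $c=\sin(\pi z/2)$ and $d\beta/dz=W(z)/(1-z^2)^2$, where
\[
W(z)=\frac\pi2(1-z^2)\cos\frac{\pi z}2+2z\sin\frac{\pi z}2-1-z^2.
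\]
Since $\pi^2/4>2$, we find for $0\le z\le1$ that
\[
W'(z)=\left(2-\frac{\pi^2}4(1-z^2)\right)\sin\frac{\pi z}2-2z\le2z^2\sin\frac{\pi z}2-2z\le0.
\]
As $W(1)=0$, this gives $W\ge0$ on $[0,1]$, and the claim follows.

We can now apply Lemma \ref{lem:hemi} with $k=\beta$ and $F=-A(\cdot,\lambda)$. Because $|F^\#|\le1$ and $t\,h_\beta(t)\ge0$,
\[
-\iint A(x,\lambda)B(y,\lambda)\beta(x\cdot y)\,dx\,dy\le\langle|h_\beta|\rangle=\iint\beta(x\cdot y)\sgn(x\cdot e)\sgn(y\cdot e)\,dx\,dy.
\]
The last integral does not depend on $e$, and averaging over $e$ shows that it equals $\langle\beta\ell\rangle$. Hence $\EX_Q[e^g]\le\langle\alpha+\beta\ell\rangle=1$, which proves Eq.~(\ref{eq:two}).

For $\E-\Delta=-\mu\cdot\nu$, the two values of $\tau$ contribute equally to Eq.~(\ref{eq:two}). The variable $u=\sin^2(\theta/2)$ is uniform on $[0,1]$, so the right side is
\[
2\int_0^1u\log\frac{\pi u}\theta\,du=-\frac12-\int_0^1\log\frac\theta\pi\,d(u^2)=J_*,
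\]
where the last step is an integration by parts.

In Hall's model \cite{Hall10}, the outcomes are given by Eq.~(\ref{eq:resp}). Given the axes, $\lambda\in S$ has the density $e^{g(\tau,\mu\cdot\nu)}$ with $\tau=\sgn(\mu\cdot\lambda)\sgn(\nu\cdot\lambda)$. Each value of $\tau$ then has probability $(1+\tau\,\mu\cdot\nu)/2$, so the model reproduces the singlet. By rotational invariance $\lambda$ is uniform, and therefore $J=\EX[g]=J_*$.
\end{proof}

\section{Relation to the works of Roland, Szegedy and Montina}

If the axes are chosen freely, the leak has to be carried by a signal. Theorem \ref{thm:main} determines the length of that signal.

\begin{defn}
In a \emph{one-way protocol} for $N$ rounds, the stations share a random variable $R$ that is independent of their inputs, and each has private randomness. Station 1 receives $\mu_1,\dots,\mu_N\in S$ and sends a binary string $M$ from a prefix-free code, which may depend on $R$. Station 2 receives $M$ and $\nu_1,\dots,\nu_N\in S$. The \emph{cost} is the supremum over the inputs of the expected length of $M$.

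The protocol \emph{simulates the singlet} if, for all inputs, the stations output independent pairs of unbiased signs with correlations $-\mu_i\cdot\nu_i$. It \emph{simulates the channel} if, for all inputs, station 2 outputs independent signs with means $\mu_i\cdot\nu_i$.
\end{defn}

For $n=3$, the second task is the transmission of a qubit with Bloch vector $\mu_i$, followed by a spin measurement along $\nu_i$.

\begin{thm}\label{thm:comm}
For every $n\ge2$, the infimum of the cost per round tends, as $N\to\infty$, to $C_n/\log2$ bits for the singlet and to $1+C_n/\log2$ bits for the channel. Both numbers are lower bounds for every $N$.
\end{thm}

\begin{proof}
Run a protocol on independent uniform axes, and put $\lambda=(R,M)$. Write $\boldsymbol\mu=(\mu_1,\dots,\mu_N)$. Kraft's inequality and the independence of $R,\mu_1,\dots,\mu_N$ give
\begin{equation}
(\log2)\,\EX[\text{length of }M]\ge I(\boldsymbol\mu;M|R)=I(\boldsymbol\mu;\lambda)\ge\sum_{i=1}^NI(\mu_i;\lambda).\label{eq:sum}
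\end{equation}
The axes and the private randomness of station 2 are independent of $\lambda$ and of everything held by station 1. For the singlet, the $i$-th axes and outcomes together with $\lambda$ thus form a passively local one-sided theory. By Theorem \ref{thm:main}, each term of the sum is at least $C_n$.

For the channel, let $B(\nu_i,\lambda)$ be the conditional mean of the $i$-th output. We may assume that $I(\mu_i;\lambda)$ is finite, and we let $\rho_\lambda$ be the conditional density of $\mu_i$. We apply Lemma \ref{lem:hemi} with $F=\rho_\lambda$, and then the inequality $\int\rho f\le H(\rho)+\log\int e^f$ with $\rho=\rho_\lambda^\#$:
\[
\kappa_\delta=\EX\left[\iint\rho_\lambda(x)B(y,\lambda)K_\delta(x\cdot y)\,dx\,dy\right]\le\EX\left[\int\rho_\lambda^\#h_\delta\,dx\right]\le I(\mu_i;\lambda)+\log\langle e^{h_\delta}\rangle.
\]
Here $\langle e^{h_\delta}\rangle=\langle\sqrt{t^2+\delta^2}\rangle/\delta$, so $Z_\delta/\langle e^{h_\delta}\rangle\to2$ as $\delta\to0$. Eq.~(\ref{eq:limit}) now gives $I(\mu_i;\lambda)\ge C_n+\log2$.

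The upper bounds are due to \cite{RS,Mon}, and we include a short argument. By Eq.~(\ref{eq:resp}), it suffices that both stations learn a point of $S^N$ with the density
\[
w(\lambda_1,\dots,\lambda_N)=\prod_i\frac{|\mu_i\cdot\lambda_i|}m\le m^{-N}.
\]
Under this density, $\log w$ is a sum of $N$ independent terms with mean $C_n$, whose common law does not depend on the axes. Fix $\eta>0$. The probability $p$ of the set $T=\{w\le e^{N(C_n+\eta)}\}$ then tends to one, uniformly in the axes.

Station 1 selects $T$ with probability $p$, and its complement otherwise. It draws from $w$ conditioned on the selected set by rejection sampling from a shared sequence of uniform points, and it sends the index of the first accepted point. This index is geometric, with mean $e^{N(C_n+\eta)}/p$ in the first case and $m^{-N}/(1-p)$ in the second. The positive integers $j$ have a prefix-free code with lengths at most $\log_2j+2\log_2(1+\log_2j)+1$. By concavity, the cost is at most
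\[
\frac N{\log2}\left(C_n+\eta+(1-p)\log\frac1m\right)+O(\log N).
\]
Letting $N\to\infty$ and then $\eta\to0$ gives the claim for the singlet. For the channel, station 1 sends its $N$ outcomes as well, and station 2 outputs $-\sigma_1\sigma_2$ in each round.
\end{proof}

For $n=3$, the two costs are
\[
1-\frac1{2\log2}\approx0.2787\text{ bits}\qquad\text{and}\qquad2-\frac1{2\log2}\approx1.2787\text{ bits}.
\]
A protocol for dimension $n+1$ also serves for dimension $n$. The supremum of the singlet cost over all dimensions is therefore its limit,
\[
\frac{\log\pi-\gamma}{2\log2}\approx0.4094\text{ bits}.
\]
The one-way protocols of Roland and Szegedy are thus optimal, as they conjectured, and so is Montina's simulation of the qubit. The case $n=2$ recovers the value $1+\log_2(\pi/e)$ of \cite{MPW}.

The lower bounds use only the correlation within each round. By Eqs.~(\ref{eq:robust}) and (\ref{eq:sum}), the rate for the singlet does not decrease if each correlation is allowed an error that tends to zero uniformly as $N\to\infty$.

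\section{Consequences for the locality principle and open questions}

Nelson's analysis leaves a choice between two locality conditions. A theory that keeps active locality must contain correlations that the preparation does not explain. The theorems above give the exact price of the other option. A passively local theory must place $\log_2(2/\sqrt e)$ bits about one axis in its hidden variables, or $J_*/\log2$ bits if it may use both axes jointly. At the one-sided minimum, its responses are deterministic and are those of the Kochen--Specker model.

Three questions are not answered here. The first concerns theories in which the two axes remain independent given $\lambda$, which Hall and Branciard call causal \cite{HB}. Their minimal leak lies between $J_*$ and $C_3$, and we do not know its value. The related cost of two-way communication is also open.

The second concerns other distributions of the axes. For one-sided theories the uniform distribution is the worst case, because in the optimal model the relative entropy of $\lambda$ given $\mu$ with respect to the uniform measure is $C_n$ for every $\mu$. This is not so when both axes are involved. There the CHSH settings require $0.046$ bits \cite{HB}, and Hall's model never needs more than about $0.0663$ bits \cite{Hall11}. Theorem \ref{thm:two} settles the uniform distribution but not the worst one.

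The third concerns generalized measurements on the qubit. Our lower bounds apply to them, since they include the projective ones, but we do not claim that the bounds remain tight.

\begin{thebibliography}{99}
\bibitem{EPR} A. Einstein, B. Podolsky, N. Rosen, Phys. Rev. \textbf{47}, 777 (1935).
\bibitem{Bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{Nelson} E. Nelson, The locality problem in stochastic mechanics, Ann. N.Y. Acad. Sci. \textbf{480}, 533 (1986).
\bibitem{Schulz} B. Schulz, Review of Nelson's analysis of Bell's theorem, arXiv:1302.4180.
\bibitem{Faris} W. G. Faris, Probability in quantum mechanics, appendix to D. Wick, \emph{The Infamous Boundary}, Birkh\"auser (1995).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{KS} S. Kochen, E. P. Specker, J. Math. Mech. \textbf{17}, 59 (1967).
\bibitem{GG} N. Gisin, B. Gisin, Phys. Lett. A \textbf{260}, 323 (1999).
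\bibitem{DLR} J. Degorre, S. Laplante, J. Roland, Phys. Rev. A \textbf{72}, 062314 (2005); Phys. Rev. A \textbf{75}, 012309 (2007).
\bibitem{BG} J. Barrett, N. Gisin, Phys. Rev. Lett. \textbf{106}, 100406 (2011), arXiv:1008.3612.
\bibitem{Hall10} M. J. W. Hall, Phys. Rev. Lett. \textbf{105}, 250404 (2010).
\bibitem{Hall11} M. J. W. Hall, Relaxed Bell inequalities and Kochen--Specker theorems, Phys. Rev. A \textbf{84}, 022102 (2011), arXiv:1102.4467.
\bibitem{HB} M. J. W. Hall, C. Branciard, Measurement-dependence cost for Bell nonlocality: causal vs retrocausal models, arXiv:2007.11903.
\bibitem{RS} J. Roland, M. Szegedy, Amortized communication complexity of distributions, ICALP 2009, Lecture Notes in Computer Science \textbf{5555}, 738--749.
\bibitem{Mon} A. Montina, Epistemic view of quantum states and communication complexity of quantum channels, arXiv:1206.2961.
\bibitem{MPW} A. Montina, M. Pfaffhauser, S. Wolf, Communication complexity of channels in general probabilistic theories, arXiv:1301.4441.
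\bibitem{HMW} A. Hansen, A. Montina, S. Wolf, Simple algorithm for computing the communication complexity of quantum communication processes, arXiv:1512.03257.
\bibitem{SK} S. Schl\"osser, M. Kleinmann, Bounding the classical cost of simulating quantum behaviors in the prepare-and-measure scenario, arXiv:2603.01255.
\bibitem{GSV} C. de Gois, T. S. R. Santos, C. Vieira, Quantum communication and Bell nonlocality require infinite classical communication to simulate, arXiv:2609.04182.
\bibitem{CSB} R. Castellano, P. Sekatski, N. Brunner, The cost of classically simulating quantum communication is as high as it could be, arXiv:2610.19060.
\bibitem{VRC} C. Vieira, R. Ramanathan, A. Cabello, Test of the physical significance of Bell non-locality, Nature Communications \textbf{16} (2025).
\bibitem{SW} K. Sengupta, L. Wooltorton, Quantum nonlocality and device-independent randomness are robust to noisy signaling channels, arXiv:2605.21293.
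\bibitem{MW} A. Montina, S. Wolf, Necessary and sufficient optimality conditions for classical simulations of quantum communication processes, arXiv:1402.6299.
\bibitem{BT} A. Baernstein II, B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, Duke Math. J. \textbf{43}, 245--268 (1976).
\bibitem{KP} A. Kent, D. Pital\'ua-Garc\'ia, Bloch sphere colourings and Bell inequalities, arXiv:1307.6839.
\bibitem{CGKP} D. Chistikov, O. Goulko, A. Kent, M. Paterson, Globe-hopping, arXiv:2001.06442.
\bibitem{CK} J. H. Conway, S. Kochen, The strong free will theorem, Notices Amer. Math. Soc. \textbf{56}, 226 (2009).
\bibitem{DGG} W. van Dam, R. D. Gill, P. D. Gr\"unwald, The statistical strength of nonlocality proofs, IEEE Trans. Inf. Theory \textbf{51}, 2812 (2005).
\end{thebibliography}

\end{document}
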